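\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assN}{Assumption (N)}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\R{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Quiescence and Almost-Everywhere Tonic Spiking under Temporal Interference Stimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Temporal Interference Stimulation (TIS) drives a neuron through the beat between two high-frequency currents. We study a FitzHugh--Nagumo neuron whose beat frequency is proportional to its small recovery rate $\eps$. A single number $\Delta$, computed from a scalar differential equation, decides whether the neuron can remain at rest. If $\Delta>0$, all solutions converge to a subthreshold oscillation. If $\Delta<0$, all solutions repeatedly leave the resting branch. If, in addition, one explicit trajectory avoids the funnel of a folded node, tonic spiking occurs outside a set of initial conditions of Hausdorff dimension at most $1+C\eps$. This strengthens the non-spiking theorem of Paduro, Chaillet, and Sigalotti and proves their almost-everywhere spiking conjecture except in the funnel case, which remains open. The conclusions on the absence and presence of tonic spiking also hold for the non-averaged, two-frequency model.
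\end{abstract}

\noindent{\bf AMS subject classifications:} 37N25, 34E17, 92C20.

\section{Introduction}

In Temporal Interference Stimulation (TIS), currents at two nearby kilohertz frequencies $\omega_1$ and $\omega_2$ are applied from outside the brain. Their sum beats at the low frequency $\eta=\omega_2-\omega_1$, and this beat can make deep neurons fire \cite{Grossman}. Which amplitudes and beat frequencies do so has mostly been studied by experiment and simulation \cite{Grossman,Mirzakhalili}.

A mathematical treatment is possible for the FitzHugh--Nagumo (FHN) neuron. Averaging over the carriers \cite{Cerpa} gives a planar slow--fast system whose cubic nullcline moves periodically. Paduro, Chaillet, and Sigalotti \cite{PCS} studied this system for $\eta=\kappa\eps$, where $\eps\ll1$ is the recovery rate. They ruled out tonic (that is, indefinitely repeated) spiking when one trajectory of the singular limit avoids the fold of the cubic. They conjectured that almost every solution spikes tonically when a second trajectory hits the fold at a jump point, which is their Assumption~(E). These two conditions do not exhaust the parameter space, and we know of no earlier proof of tonic spiking for the sinusoidal envelope.

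The local mechanisms are well understood. Folded singularities and their canards were classified in \cite{Benoit,SW,W05}. Canards of folded saddles act as thresholds for firing \cite{Mitry} and for rate-induced tipping \cite{WALC,PW,DAF}, and they take part in spike adding in the additively forced FHN model \cite{MCA}. For forced oscillators of van der Pol type, expansion along the repelling branch has been combined with symbolic coding to describe the global dynamics \cite{Levi,Bold,Haiduc}. We borrow this strategy. The closest precedent is Haiduc's proof of hyperbolicity through folded saddle canards \cite{Haiduc}. Our proofs, however, use only differential inequalities and compactness.

Our objective is to control all solutions for all positive times, with $\eps$ small but fixed. We extend the slow equation continuously beyond the fold. The extended equation has exactly one periodic solution, and we call $\Delta$ its minimal height above the fold. If $\Delta>0$, a subthreshold periodic solution attracts every solution. If $\Delta<0$, every solution crosses the fold by a fixed margin at bounded time intervals (Theorem~\ref{thm:rest}). Each of the two non-spiking conditions of \cite[Theorems 5 and 8]{PCS} implies $\Delta>0$, and $\Delta>0$ can hold when both fail.

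Our main result concerns $\Delta<0$. Provided that the lowest slow trajectory is not captured by a folded node, the initial conditions that fail to produce tonic spiking form a set of Hausdorff dimension at most $1+C\eps$ (Theorem~\ref{thm:main}). This proves the conjecture of \cite{PCS} in a stronger form whenever there is no such capture, and it also covers parameters for which (E) fails. In the capture case we do not prove the conjecture. The estimates are robust enough to carry over to the original two-frequency equation (Theorem~\ref{thm:full}).

For applications, the hypotheses can be tested on a scalar equation that does not involve $\eps$. We give closed-form tests and verify them by hand for the reference parameters of \cite{PCS} and every $\kappa\in[2,25]$.

Section~\ref{sec:setup} sets up the model and defines $\Delta$. Section~\ref{sec:rest} treats quiescence, Section~\ref{sec:spiking} tonic spiking, and Section~\ref{sec:full} the two-frequency input. Explicit criteria are collected in Section~\ref{sec:examples} and open questions in Section~\ref{sec:discussion}.

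\section{Setup and preliminary results}\label{sec:setup}

The stimulated neuron obeys
\[
\dot V=V-\frac{V^3}{3}-W+A\omega_1\cos(\omega_1t)+B\omega_2\cos(\omega_2t),\qquad \dot W=\eps(V-\gamma W+\beta),
\]
where all parameters are positive and $\omega_2-\omega_1=\eta=\kappa\eps$. Primes on functions of time denote derivatives in the slow time $s=\eps t$. With $\Theta=A\sin(\omega_1t)+B\sin(\omega_2t)$, the demodulated variables $(v,w)=(V-\Theta,W)$ satisfy
\begin{equation}\label{eq:full}
\eps v'=(v+\Theta)-\frac{(v+\Theta)^3}{3}-w,\qquad w'=v+\Theta-\gamma w+\beta .
\end{equation}
The averaged system of \cite{Cerpa,PCS} is
\begin{equation}\label{eq:avg}
\eps v'=h(s,v)-w,\qquad w'=v-\gamma w+\beta,
\end{equation}
where
\[
h(s,v)=r(s)v-\frac{v^3}{3},\qquad r(s)=r_0-AB\cos(\kappa s),\qquad r_0=1-\frac{A^2+B^2}{2}.
\]
Its period is $T=2\pi/\kappa$.

\begin{definition}[Tonic spiking \cite{PCS}]
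A solution of \eqref{eq:full} or \eqref{eq:avg} \emph{spikes tonically} if $v(s)\ge0$ for arbitrarily large $s$.
\end{definition}

We always work in the excitable regime, denoted by $(A,B)\in\mathcal E_0$ in \cite{PCS}. It is defined by two requirements. First, $A+B<\sqrt2$, so that $\rho(s):=\sqrt{r(s)}\in(0,1]$. Second, for each frozen value $c=\cos(\kappa s)$, system \eqref{eq:avg} has a unique equilibrium $(v_e(c),w_e(c))$, and this point lies strictly to the left of the \emph{fold} $(-\rho,w_m(c))$, where $w_m(c)=-\frac23\rho^3$. Both $w_e$ and $w_m$ increase with $c$. The second requirement provides $g_0,\delta_0>0$ such that
\begin{equation}\label{eq:g}
g(s,v):=v-\gamma h(s,v)+\beta\ge g_0\qquad\text{for } v\ge-\rho(s)-\delta_0 .
\end{equation}
Along solutions of \eqref{eq:avg} we have
\begin{equation}\label{eq:lyap}
(w-\eps\gamma v)'=g(s,v).
\end{equation}
Unless stated otherwise, constants, including those denoted by $C$ or implicit in $O(\cdot)$, depend only on $A,B,\beta,\gamma,\kappa$.

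\subsection{An absorbing rectangle}

\begin{fact}[Absorbing rectangle]\label{fact:R}
Let $R_L=\{|v|\le L,\ \gamma|w|\le L+\beta+3\}$. There is $L_0$, independent of $\eps,\kappa,\omega_1$, such that each $R_L$ with $L\ge L_0$ is forward invariant for \eqref{eq:full} and \eqref{eq:avg}, and every solution enters $R_{L_0}$.
\end{fact}

\begin{proof}
Since $|\Theta|<2$, we have $|w|'\le-1$ on the horizontal sides of $R_L$. For $L\ge L_0$ with $L_0$ large, the cubic term gives $\eps|v|'\le-1$ on the vertical sides. Thus $\max\{|v|,\gamma|w|-\beta-3\}$ decreases at rate at least $\min\{\gamma,1/\eps\}$ as long as it is at least $L_0$.
\end{proof}

We put $R=R_{L_0+1}$.

\subsection{The reduced equation}

In the coordinates $x=v+\rho$ and $y=w+\frac23\rho^3$, centered at the fold, \eqref{eq:avg} becomes
\begin{equation}\label{eq:xy}
\eps x'=H(s,x)-y+\eps\rho',\qquad y'=x-\gamma y+D(s),
\end{equation}
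with
\[
H(s,x)=\rho x^2-\frac{x^3}{3},\qquad D=\rho\,\bigl(G(r)+r'\bigr),\qquad G(r)=\frac{\beta}{\sqrt r}-1+\frac23\gamma r .
\]
Here $\rho\,G(r)=g(s,-\rho)>0$. The inequality $D<0$ is the escaping condition of \cite{PCS}.

The difference $(\xi,\zeta)=(x_1-x_2,y_1-y_2)$ of two solutions of \eqref{eq:xy} satisfies
\begin{equation}\label{eq:diff}
\eps\xi'=a\xi-\zeta,\qquad \zeta'=\xi-\gamma\zeta,\qquad a=\int_0^1x_\theta(2\rho-x_\theta)\,d\theta,
\end{equation}
where $x_\theta=\theta x_1+(1-\theta)x_2$.

For $y\ge0$, let $X_-(s,y)$ be the nonpositive root of $H(s,x)=y$. This is the resting branch. For $0\le y<\frac43\rho^3$, let $X_+(s,y)$ be the root in $[0,2\rho)$. This is the repelling branch. We extend $X_-$ continuously by $X_-(s,y)=0$ for $y<0$, and consider the \emph{reduced equation}
\begin{equation}\label{eq:red}
y'=F(s,y):=X_-(s,y)-\gamma y+D(s).
\end{equation}
For $y>0$, this is the singular limit studied in \cite{PCS}. The next lemma is proved in Appendix~\ref{app}.

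\begin{lemma}[Properties of the reduced equation]\label{lem:red}
\leavevmode
\begin{enumerate}[(i)]
\item Let $y_1,y_2$ be locally Lipschitz, let $\delta\ge0$, and suppose that $y_1'-F(s,y_1)\le y_2'-F(s,y_2)+\delta$ almost everywhere on $[s_0,s_1]$. Then
\[
(y_1-y_2)_+(s_1)\le e^{-\gamma(s_1-s_0)}(y_1-y_2)_+(s_0)+\delta/\gamma .
\]
\item Equation \eqref{eq:red} has a unique $T$-periodic solution $y_*$. The function $w_*=y_*-\frac23\rho^3$ takes values in $[w_e(-1),w_e(1)]$. We set
\[
\Delta:=\min_s y_*(s).
\]
\item If $\bar y$ is $C^1$ and $T$-periodic with $\bar y'>F(s,\bar y)$, then $y_*<\bar y$. In particular, $\Delta$ is strictly increasing in $\beta$.
\item Suppose that $\Delta<0$. Then $D$ has exactly two zeros per period, both simple. Label them $\sigma_n=\sigma_0+nT$ and $\tau+nT$, with $\sigma_0\in[0,T)$, $D>0$ on $(\sigma_0,\tau)$, and $D<0$ on $(\tau,\sigma_1)$. The forward solution $y_0$ of \eqref{eq:red} with $y_0(\sigma_0)=0$ is positive on $(\sigma_0,\tau)$, and $y_0(\sigma_1)<0$.
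\item If $\Delta<0$ and
\begin{equation}\label{eq:focus}
8\rho(\tau)\,|D'(\tau)|>1,
\end{equation}
then $y_0(\tau)>0$.
\end{enumerate}
\end{lemma}

In the language of \cite{SW}, the fold carries a folded saddle at time $\sigma_n$. At time $\tau$ it carries a folded focus if \eqref{eq:focus} holds, and a possibly degenerate folded node otherwise.

\section{A sharp condition for quiescence}\label{sec:rest}

\subsection{The role of \texorpdfstring{$\Delta$}{Delta}}

\begin{theorem}[Threshold for quiescence]\label{thm:rest}
Let $\beta,\gamma,\kappa>0$ and $(A,B)\in\mathcal E_0$.
\begin{enumerate}[(i)]
\item If $\Delta>0$, then for all small $\eps$ system \eqref{eq:avg} has a $T$-periodic solution with $v<-\rho$, to which every solution converges exponentially. In particular, no solution spikes tonically.
\item If $\Delta<0$, then there are $\delta,S>0$ such that, for all small $\eps$, every solution of \eqref{eq:avg}, once in $R$, visits $\{v>-\rho+\delta\}$ in each time interval of length $S$.
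\end{enumerate}
\end{theorem}

When the other parameters are fixed, the omitted case $\Delta=0$ occurs for at most one value of $\beta$.

To compare with \cite{PCS}, we express its hypotheses through \eqref{eq:red}, writing $w=y-\frac23\rho^3$. That paper excludes tonic spiking under either of the following conditions.
\begin{itemize}
\item[(Q1)] $w_e(-1)>w_m(1)$. This is \cite[Theorem 5]{PCS}, which applies to every envelope.
\item[(Q2)] The solution with $w(T/2)=w_e(-1)$ has $y>0$ on $[T/2,T]$. This is \cite[Theorem 8]{PCS}, in the form given in Lemma 19 there.
\end{itemize}
The conjecture of \cite[Section 5.4]{PCS} is made under the following assumption.
\begin{itemize}
\item[(E)] The solution with $w(0)=w_e(1)$ first reaches $y=0$ at a time in $(T/2,T)$ at which $D<0$.
\end{itemize}

\begin{proposition}[Comparison with earlier conditions]\label{prop:compare}
Each of {\rm(Q1)} and {\rm(Q2)} implies $\Delta>0$. Assumption {\rm(E)} implies $\Delta<0$.
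\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:red}(i) and (ii). Under (Q1), $y_*\ge w_e(-1)-w_m(1)>0$. Under (Q2), comparison gives $y_*>0$ on $[T/2,T]$. Since $F(s,0)=D(s)>0$ on $[T,3T/2]$, the function $y_*$ cannot reach $0$ there either. Under (E), the solution in question lies above $y_*$, and it becomes negative just after its first zero.
\end{proof}

The converses fail; see Remark~\ref{rem:strict}.

Call a solution of \eqref{eq:xy} \emph{silent} on an interval if, on that interval, $(v,w)\in R$ and $x\le\frac32\rho$. A solution that does not spike tonically is silent on a half-line, because $v<0$ means $x<\rho$. The extra room between $\rho$ and $\frac32\rho$ will be used in Section~\ref{sec:full}. The following lemma describes the effect of the fast dynamics.

\begin{lemma}[Fast limits]\label{lem:fast}
Let $(x_j,y_j)$ solve \eqref{eq:xy} with $\eps=\eps_j\to0$, and suppose that these solutions stay in $R$ on a fixed neighborhood $U$ of $\bar s$. Let $s_j\to\bar s$ and $(x_j,y_j)(s_j)\to(\bar x,\bar y)$.
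\begin{enumerate}[(i)]
\item We have $\bar x\ge X_-(\bar s,\bar y)$.
\item If the solutions are silent on $U$, then $\rho(\bar s)\bar x^2\le2\bar y$.
\item If they are silent on $U$, $\bar y>0$, and $\pm x_j>0$ on $U$, then $\bar x=X_\pm(\bar s,\bar y)$.
\item If $x_j\le\delta$ on $U$, where $0<\delta\le\min\rho$, then $\bar x\le X_-(\bar s,\bar y)+2\delta$.
\end{enumerate}
\end{lemma}

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:fast}}

The functions $t\mapsto x_j(s_j+\eps_jt)$ converge locally uniformly to the solution of $\dot\chi=H(\bar s,\chi)-\bar y$ with $\chi(0)=\bar x$. This solution is bounded on $\R$. It is therefore monotone, and its limits at $\pm\infty$ are roots of $H(\bar s,\cdot)=\bar y$. Every root is at least $X_-$, which gives (i).

In the silent case $\chi\le\frac32\rho$. Roots in this range exist only if $\bar y\ge0$, and they belong to $\{X_-,X_+\}$. Hence $\bar y\ge H(\bar s,\bar x)\ge\frac12\rho\bar x^2$, which is (ii). The sign condition in (iii) forces the two limits to be the same root, so $\chi$ is constant. In (iv), either $\chi\equiv X_-$ or $\bar x\le X_+\le\delta$. In the second case $|X_-|\le X_+\le\delta$, because $H(s,-x)\ge H(s,x)$ for $x\ge0$. \qed

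\subsubsection{Proof of Theorem~\ref{thm:rest}}

By compactness and periodicity, the inequalities of Lemma~\ref{lem:fast} hold up to any prescribed error for all small $\eps$, at every time $s$ such that their hypotheses hold on $[s-1,s+1]$.

\emph{Item (i).} Consider a solution that is in $R$ at time $s_0$. For small $\eps$ and $s\ge s_0+1$, Lemma~\ref{lem:fast}(i) gives $y'\ge F(s,y)-\gamma\Delta/4$. By Lemma~\ref{lem:red}(i), $y\ge\Delta/2$ from time $s_0+C$ on. Fix $\delta\in(0,\delta_0]$ with $H(s,-\delta)\le\Delta/4$ for all $s$. From then on, $x'<0$ whenever $x=-\delta$. By \eqref{eq:g} and \eqref{eq:lyap}, the solution can stay in $R\cap\{x\ge-\delta\}$ only for a bounded time. So there is $S_1$, independent of the solution, of $s_0$, and of small $\eps$, such that
\begin{equation}\label{eq:trap}
x(s)\le-\delta\qquad\text{for } s\ge s_0+S_1 .
\end{equation}

For any two solutions we thus eventually have $a\le-2\delta\min\rho\le-\eps\gamma$ in \eqref{eq:diff}, and
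\[
(\eps\xi^2+\zeta^2)'=2a\xi^2-2\gamma\zeta^2\le-2\gamma(\eps\xi^2+\zeta^2).
\]
Applied to a solution and its translate by $T$, this shows that the iterates of the period map converge to a fixed point. The corresponding periodic solution satisfies \eqref{eq:trap} and attracts all others exponentially.

\emph{Item (ii).} Fix $\delta\in(0,\min\rho]$ with $\delta+3\delta/\gamma<|\Delta|/2$. Suppose that a solution stays in $R\cap\{x\le\delta\}$ on $[s_0,s_0+S]$. For small $\eps$, Lemma~\ref{lem:fast}(ii) and (iv) give $y\ge-\delta$ and $y'\le F(s,y)+3\delta$ on $[s_0+1,s_0+S-1]$. On that interval, therefore,
\[
-\delta\le y_*(s)+Ce^{-\gamma(s-s_0)}+3\delta/\gamma .
\]
If $S$ is large, this fails at the last minimum point of $y_*$ in the interval. \qed

\section{Tonic spiking for almost every initial condition}\label{sec:spiking}

\subsection{Sufficient condition}

Crossing the fold need not produce a spike, since a solution can follow the repelling branch and then fall back. We show that solutions which do so forever are exceptional under the following assumption, in which N stands for \emph{no capture}.

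\begin{assN}
We have $\Delta<0$, and the solution $y_0$ of Lemma~\ref{lem:red}(iv) satisfies $y_0(\tau)>0$.
\end{assN}

\begin{theorem}[Almost-everywhere tonic spiking]\label{thm:main}
Let $\beta,\gamma,\kappa>0$ and $(A,B)\in\mathcal E_0$ satisfy {\rm(N)}. There are $C,\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, the set $\mathcal N_\eps\subset\R^2$ of initial conditions whose solution of \eqref{eq:avg} does not spike tonically satisfies
\[
\dim_H\mathcal N_\eps\le1+C\eps<2 .
\]
In particular, $\mathcal N_\eps$ has Lebesgue measure zero.
\end{theorem}

Proposition~\ref{prop:compare} and Lemma~\ref{lem:red}(v) give the following consequence.

\begin{corollary}[The conjecture of \cite{PCS} without capture]
Assume {\rm(E)}. If $y_0(\tau)>0$, and in particular if \eqref{eq:focus} holds, then for all small $\eps$ almost every solution of \eqref{eq:avg} spikes tonically.
\end{corollary}

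\begin{remark}\label{rem:funnel}
If $y_0(\tau)=0$, then all solutions of \eqref{eq:red} issued from the open set $\{\sigma_0<s<\tau,\ 0<y<y_0(s)\}$ reach the fold at time $\tau$, where $D=0$. They lie in the funnel of a folded node. One step of the heuristic argument in \cite{PCS} is that almost every singular trajectory reaches the fold at a point where $D<0$. The case we exclude is thus one in which that step fails.
\end{remark}

The proof of Theorem~\ref{thm:main} rests on two lemmas. The first says that a silent solution must pass through the folded saddle at bounded intervals, follow the repelling branch for a definite time, and then jump back.

\begin{lemma}[Structure of silent solutions]\label{lem:structure}
Assume {\rm(N)}. There are integers $M>N\ge1$ and constants $c_0,b_0>0$, $\delta\in(0,\min\rho)$, and $\lambda\in(0,T/4)$ with the following properties for all small $\eps$. Call $i$ a \emph{canard index} of a solution if $y(\sigma_i)<c_0/2$. Consider solutions that are silent on $I_n:=[\sigma_{n-M},\sigma_{n+M}]$.
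\begin{enumerate}[(i)]
\item For $n\le i\le n+N$ we have $y(\sigma_i)\notin[c_0/4,3c_0/4]$. At least one of $n+1,\dots,n+N$ is a canard index.
\item Let $n$ be a canard index and $n'$ the next one. Then $x<-\delta$ on $[\sigma_n-2\lambda,\sigma_n-\lambda]$. Moreover, there are $t^+<t^-$ in $(\sigma_n+2\lambda,\sigma_{n'}-2\lambda)$, with $t^--t^+\le C\eps$, such that
\[
x>\delta\ \text{on }[\sigma_n+\lambda,t^+),\qquad |x|\le\delta\ \text{on }[t^+,t^-],\qquad x<-\delta\ \text{on }(t^-,\sigma_{n'}-\lambda].
\]
\item If $n$ is a canard index of two such solutions, then the coefficient $a$ in \eqref{eq:diff} satisfies $b:=a'-1+\gamma a\ge b_0$ on $[\sigma_n-2\lambda,\sigma_n+2\lambda]$.
\end{enumerate}
\end{lemma}

The second lemma says that each such passage separates solutions by an exponentially large factor. Put
\[
a_0=\tfrac12\delta\min\rho,\qquad K=2/a_0,\qquad e_n=\sigma_n-\tfrac32\lambda .
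\]

\begin{lemma}[Expansion]\label{lem:expansion}
Assume {\rm(N)}. There is $c>0$ such that the following holds for all small $\eps$. Let two distinct solutions be silent on $I_n$, and let $n<n'$ be consecutive canard indices of both. If $|\xi(e_n)|\le K|\zeta(e_n)|$, then
\[
|\xi(e_{n'})|\le\tfrac34K|\zeta(e_{n'})|\qquad\text{and}\qquad|\zeta(e_{n'})|\ge e^{c/\eps}|\zeta(e_n)| .
\]
\end{lemma}

The two solutions are not required to be close, or to jump back at nearby times. This is why the number of symbols in the coding below does not depend on $\eps$.

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:structure}}

Consider solutions $(x_j,y_j)$, with $\eps_j\to0$, that are silent on intervals exhausting $\R$. The $y_j$ are uniformly bounded and uniformly Lipschitz there, so a subsequence converges locally uniformly to a function $y$ on $\R$. Steps 1 to 4 describe such sequences, with constants that do not depend on the sequence. We pass to subsequences freely.

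\medskip\noindent\emph{Step 1: zeros of the limit.}
Lemma~\ref{lem:fast}(i) and (ii), with Fatou's lemma, give $y\ge0$ and, almost everywhere,
\begin{equation}\label{eq:limit}
y'\ge F(s,y),\qquad |y'-D|\le C\sqrt y .
\end{equation}
At a zero of $y$, the second inequality shows that $y$ is differentiable with derivative $D$. Since $y\ge0$, we get $D=0$ there. The first inequality and comparison on $[\sigma_n,\tau+nT]$ give $y(\tau+nT)\ge y_0(\tau)>0$. Hence $y$ can vanish only at the times $\sigma_n$.

\medskip\noindent\emph{Step 2: between two zeros.}
Let $I$ be a component of $\{y>0\}$. On a compact subinterval of $I$ and for large $j$, \eqref{eq:xy} gives $x_j'<0$ wherever $x_j=0$. So $x_j$ changes sign there at most once, from positive to negative. By diagonal extraction and Lemma~\ref{lem:fast}(iii), there is $s_*$ in the closure of $I$, possibly infinite, such that locally uniformly in $I\setminus\{s_*\}$,
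\[
x_j\to X_+(s,y)\quad\text{for }s<s_*,\qquad x_j\to X_-(s,y)\quad\text{for }s>s_* .
\]
On the first part of $I$, the function $w=y-\frac23\rho^3$ satisfies $w'=g(s,X_+-\rho)\ge g_0$. This part therefore has bounded length. On the second part, $y$ is a positive solution of \eqref{eq:red}. It approaches $y_*$ exponentially and $\Delta<0$, so this part has bounded length too. Thus $I=(\sigma_i,\sigma_{i'})$ with $i'-i\le N$, for a fixed $N$.

After a translation, let $i=0$, and put $c_*=-y_0(\sigma_1)>0$. If $s_*\le\sigma_1$, comparison on $[s_*,\sigma_1]$ gives
\[
c_*\le y(\sigma_1)-y_0(\sigma_1)\le|y(s_*)-y_0(s_*)|\le C(s_*-\sigma_0).
\]
In all cases,
\[
0=w(\sigma_{i'})-w(\sigma_0)\ge g_0(s_*-\sigma_0)-C(\sigma_{i'}-s_*).
\]
Consequently both parts of $I$ have length at least some fixed $\ell>0$.

Now let $\sigma_l\in I$. If $\sigma_l\le s_*$, then $y(\sigma_l)=w(\sigma_l)-w(\sigma_0)\ge g_0T$. If $\sigma_l>s_*$, comparison with $y_0(\cdot-lT)$ on $[\sigma_l,\sigma_{l+1}]$ gives $y(\sigma_l)\ge c_*$. With $c_0=\min\{g_0T,c_*\}$, we conclude that
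\begin{equation}\label{eq:gap}
y(\sigma_l)\in\{0\}\cup[c_0,\infty)\qquad\text{for every }l\in\mathbb Z .
\end{equation}

\medskip\noindent\emph{Step 3: speed of the limit near a zero.}
Let $\sigma$ be a zero of $y$, and write $t=s-\sigma$, $\bar\rho=\rho(\sigma)$, and $k=D'(\sigma)>0$. Define $x=X_-(s,y)$ for $-\ell<t\le0$ and $x=X_+(s,y)$ for $0\le t<\ell$. By Step 2 and Lemma~\ref{lem:fast}(ii), $x_j\to x$ locally uniformly on $|t|<\ell$.

By \eqref{eq:limit}, the maximum $Y$ of $y$ over $[\sigma-|t|,\sigma+|t|]$ satisfies $Y\le C|t|(|t|+\sqrt Y)$. Hence $Y=O(t^2)$, and $|x|\le C_1|t|$ for a fixed $C_1$. Differentiating $H(s,x)=y$ for $t\ne0$ gives
\[
(2\rho-x)\,x'=1+\frac{D}{x}-\frac{\gamma y+\rho'x^2}{x}=1+\frac Dx+O(|t|).
\]
For small $|t|$, both $D$ and $x$ have the sign of $t$, so $D/x\ge k/(2C_1)$. There is thus a fixed $\ell'\in(0,\ell)$ such that
\begin{equation}\label{eq:slope0}
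2\bar\rho\,x'\ge1+\frac{k}{4C_1}\qquad\text{for }0<|t|\le\ell' .
\end{equation}
Fix $m$ slightly larger than $1/(2\bar\rho)$, so that
\begin{equation}\label{eq:m}
1<2\bar\rho m<1+\frac{k}{4C_1},\qquad 2\bar\rho m^2-m<k .
\end{equation}

\medskip\noindent\emph{Step 4: speed of the solutions near a zero.}
Eliminating $y$ from \eqref{eq:xy} shows that $\eps x''=\Gamma(s,x)$ at every time at which $x'=m$, where
\[
\Gamma(s,x)=\bigl(x(2\rho-x)-\eps\gamma\bigr)m+\rho'x^2-x+\gamma H(s,x)-D+\eps(\gamma\rho'+\rho'').
\]
At $(s,x,\eps)=(\sigma,0,0)$ we have $\partial_x\Gamma=2\bar\rho m-1$ and $\partial_s\Gamma=-k$. By \eqref{eq:m}, for small $\lambda<\min\{\ell'/3,T/4\}$ and small $\eps$,
\begin{equation}\label{eq:Gamma}
\partial_x\Gamma>0,\qquad\partial_s\Gamma+m\,\partial_x\Gamma<0\qquad\text{on }\{|t|\le3\lambda,\ |x|\le4C_1\lambda\}.
\end{equation}
For large $j$, the graph of $x_j$ over $|t|\le3\lambda$ lies in this box. By \eqref{eq:slope0} and the mean value theorem, $x_j'>m$ at some $t\in(-3\lambda,-2\lambda)$ and at some $t\in(2\lambda,3\lambda)$.

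Suppose that $x_j'<m$ somewhere between these two times, and let $(s_1,s_2)$ be a maximal interval on which this holds. Then $x_j'=m$ at both ends, and $x_j''(s_1)\le0\le x_j''(s_2)$. But by \eqref{eq:Gamma}, the function $\Gamma(s,x_j(s))$ strictly decreases on $[s_1,s_2]$, a contradiction. So, for large $j$,
\begin{equation}\label{eq:slope}
|x_j(\sigma)|\le\tfrac12m\lambda,\qquad\text{and}\qquad |x_j|\le4C_1\lambda,\quad x_j'\ge m\quad\text{on }|s-\sigma|\le2\lambda .
\end{equation}
For any two functions satisfying \eqref{eq:slope}, we have $a=O(\lambda)$ and
\[
a'=\int_0^1\bigl(2\rho'x_\theta+2(\rho-x_\theta)x_\theta'\bigr)\,d\theta\ge2\bar\rho m-C\lambda .
\]
We now fix $\lambda$ so small that this implies $a'-1+\gamma a\ge b_0:=(2\bar\rho m-1)/2$.

\medskip\noindent\emph{Step 5: conclusion.}
By periodicity, take $n=0$. We claim that there are $M>N$ and $c_1>0$ such that, for small $\eps$, every solution silent on $I_0$ has three properties:
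\begin{itemize}
\item assertion (i) holds;
\item \eqref{eq:slope} holds at $\sigma=\sigma_i$ for each canard index $i\in[0,N]$;
\item $y\ge c_1$ at all points of $[\sigma_0,\sigma_N]$ at distance at least $\lambda$ from these $\sigma_i$.
\end{itemize}
Otherwise, take counterexamples with $M=j$, $c_1=1/j$, and $\eps_j<1/j$, and extract a limit $y$. By \eqref{eq:gap}, for large $j$ the canard indices in $[0,N]$ correspond exactly to the zeros of $y$ in $[\sigma_0,\sigma_N]$. Steps 1, 2, and 4 then give all three properties for large $j$, a contradiction.

The second property and Step 4 give (iii). Choose $\delta<\min\{m\lambda/2,\min\rho\}$ with $H\le c_1/4$ for $|x|\le\delta$. By \eqref{eq:slope}, for $i=n,n'$ we have $x<-\delta$ on $[\sigma_i-2\lambda,\sigma_i-\lambda]$ and $x>\delta$ on $[\sigma_i+\lambda,\sigma_i+2\lambda]$. On $[\sigma_n+\lambda,\sigma_{n'}-\lambda]$, the third property gives $\eps x'\le-c_1/2$ whenever $|x|\le\delta$. The strip $|x|\le\delta$ is therefore crossed exactly once there, in time at most $4\delta\eps/c_1$. This proves (ii). \qed

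\subsubsection{Proof of Lemma~\ref{lem:expansion}}

Let $\bar a$ bound $|a|$ for solutions in $R$. For silent solutions, $a\ge a_0$ when $x_1,x_2\ge\delta$, and $a\le-a_0$ when $x_1,x_2\le-\delta$. Below, $\eps$ is small enough that each waiting time of order $\sqrt\eps$ or $\eps|\log\eps|$ is less than $\lambda/10$.

\medskip\noindent\emph{Step 1: the resting branch.}
The ratio $u=\xi/\zeta$ satisfies
\[
\eps u'=(a+\eps\gamma)u-1-\eps u^2,\qquad(\log|\zeta|)'=u-\gamma .
\]
Suppose that $a\le-a_0$. Then $\eps u'\ge\frac14$ for $-K\le u\le-\frac34K$, and $\eps u'\le-\frac12-\eps u^2$ for $u\ge-1/(2\bar a)$. So, on an interval where $x_1,x_2\le-\delta$, the conditions $\zeta\ne0$ and $u\ge-K$ persist, and $|\zeta|$ decays at rate at most $K+\gamma$. Moreover, after a time $O(\sqrt\eps)$,
\begin{equation}\label{eq:u}
-\tfrac34K\le u\le-\frac1{2\bar a}.
\end{equation}

\medskip\noindent\emph{Step 2: the folded saddle.}
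Apply Step 1 on $[e_n,\sigma_n-\lambda]$. Once \eqref{eq:u} holds, $\xi\ne0$, and we number the solutions so that $\xi>0$. Put $\mu=\zeta/\xi$ and $p=\eps\xi'/\xi=a-\mu$. From \eqref{eq:diff},
\begin{equation}\label{eq:pmu}
\eps\mu'=\eps-(p+\eps\gamma)\mu,\qquad\eps p'=(\mu-\eps\gamma)p+\eps b .
\end{equation}
By Lemma~\ref{lem:structure}(iii), $b\ge b_0$ up to time $\sigma_n+2\lambda$.

While \eqref{eq:u} holds, $\mu\le-1/K$ and $p\ge-\bar a$. As long as $p\le0$, we then have $\eps p'\ge|p|/K+\eps b_0$. So $p$ becomes positive within a time $O(\eps|\log\eps|)$, hence before $\sigma_n-\lambda$. Since $p'=b>0$ whenever $p=0$, it stays positive until $\sigma_n+2\lambda$. In particular $\xi$ increases and does not vanish. With \eqref{eq:u}, we obtain
\begin{equation}\label{eq:entry}
\xi(\sigma_n+\lambda)\ge\xi(\sigma_n-\lambda)\ge|\zeta(e_n)|/C .
\end{equation}

\medskip\noindent\emph{Step 3: the repelling branch.}
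On $[\sigma_n+\lambda,\sigma_n+2\lambda]$ we have $a\ge a_0$. Equations \eqref{eq:pmu} give the following three facts in succession.
\begin{itemize}
\item While $0<p\le a_0/4$, we have $\eps p'\ge a_0p/2+\eps b_0$. Thus $p\ge a_0/4$ after a time $O(\eps|\log\eps|)$, and this persists.
\item While $\mu\le0$, we have $p\ge|\mu|$ and $\eps\mu'\ge\eps+\mu^2$. Thus $\mu>0$ after a time $O(\sqrt\eps)$, and this persists.
\item From then on, $0<\mu\le\bar a$ and $a_0/4\le p\le\bar a$. The first equation in \eqref{eq:pmu} gives $\eps/(2\bar a)\le\mu\le8\eps/a_0$ after a further time $O(\eps|\log\eps|)$.
\end{itemize}
In particular, $\xi'/\xi\ge a_0/(4\eps)$ for a time at least $\lambda/2$. By \eqref{eq:entry},
\begin{equation}\label{eq:gain}
\zeta(\sigma_n+2\lambda)\ge\frac{\eps}{C}\,e^{a_0\lambda/(8\eps)}\,|\zeta(e_n)| .
\end{equation}

\medskip\noindent\emph{Step 4: the jump back.}
Let $t_1^\pm$ and $t_2^\pm$ be the times given by Lemma~\ref{lem:structure}(ii) for the two solutions. We show that $\xi>0$ on $[\sigma_n+2\lambda,t_1^-]$.

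As long as $x_1,x_2\ge\delta$, the inequalities $0<\mu\le8\eps/a_0$ persist. Indeed, $\mu'=1$ at $\mu=0$, while at $\mu=8\eps/a_0$ we have $p\ge a_0/2$ and $\mu'<0$. Since $\eps\xi'=(a-\mu)\xi$, the function $\xi$ stays positive, and so $t_2^+<t_1^+$.

The interval $[t_2^+,t_2^-]$ has length $O(\eps)$, and $\eps|\mu'|\le\eps+C|\mu|$ as long as $|\mu|\le1$. By Gronwall's inequality $\mu=O(\eps)$ on this interval, so $\xi$ is still positive there. Hence $t_2^-<t_1^-$. Finally, on $(t_2^-,t_1^-]$ we have $x_2<-\delta\le x_1$.

It follows that $\zeta'\ge-\gamma\zeta$ on $[\sigma_n+2\lambda,t_1^-]$, and that $u(t_1^-)>0$. Apply Step 1 on $[t_1^-,e_{n'}]$, which has length at least $\lambda/2$. It gives \eqref{eq:u} at time $e_{n'}$, and
\[
\zeta(e_{n'})\ge e^{-(K+\gamma)NT}\zeta(\sigma_n+2\lambda).
\]
With \eqref{eq:gain}, the lemma follows for $c=a_0\lambda/16$. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:cover}

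Fix a small $\eps$. For $n\ge M$, let $Z_n$ be the set of states at time $e_n$ of those solutions that are silent on $[\sigma_{n-M},\infty)$ and have $n$ as a canard index. By Lemma~\ref{lem:structure}(i), every solution that does not spike tonically passes through some $Z_n$. The flow from time $0$ to time $e_n$ is a local diffeomorphism, so it suffices to bound $\dim_HZ_n$.

Let $j\ge1$ and $d_j=e^{-cj/\eps}$. Sort the points of $Z_n$ according to their first $j$ canard indices after $n$. By Lemma~\ref{lem:structure}(i), there are at most $N^j$ classes.

Let $(\xi,\zeta)$ be the difference of two points in the same class. If $|\xi|\le K|\zeta|$, Lemma~\ref{lem:expansion} applies $j$ times in succession. Both solutions stay in $R$, so $|\zeta|\le Cd_j$. In all cases, therefore,
\[
|\zeta|\le|\xi|/K+Cd_j .
\]
The part of a class lying in a vertical strip of width $d_j$ thus has diameter $O(d_j)$. So $Z_n$ is covered by $O(N^j/d_j)$ sets of diameter $O(d_j)$. If $\alpha>1+\eps\log N/c$, then $N^jd_j^{\alpha-1}\to0$ as $j\to\infty$. Hence $\dim_HZ_n\le1+\eps\log N/c$. \qed

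\section{Tonic spiking under the two-frequency input}\label{sec:full}

Averaging is valid only on bounded time intervals. This is enough here, because Lemmas~\ref{lem:structure} and~\ref{lem:expansion} involve only such intervals and leave room for small errors.

\begin{theorem}[The non-averaged model]\label{thm:full}
Let $\beta,\gamma,\kappa>0$ and $(A,B)\in\mathcal E_0$. There is $C>0$ such that, for each small $\eps$, there is $\omega_0(\eps)$ for which the following holds whenever $\omega_1\ge\omega_0(\eps)$ and $\omega_2=\omega_1+\kappa\eps$.
\begin{enumerate}[(i)]
\item If $\Delta>0$, no solution of \eqref{eq:full} spikes tonically.
\item Under {\rm(N)}, the initial conditions whose solution of \eqref{eq:full} does not spike tonically form a set of Hausdorff dimension at most $1+C\eps<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eps$; in this proof the $O(\cdot)$ terms may depend on it. The functions $\Theta$, $\Theta^3$, and $\Theta^2-\frac12(A^2+B^2)-AB\cos(\eta t)$ are sums of sinusoids of frequency at least $\omega_1-\eta$. So the vector fields \eqref{eq:full} and \eqref{eq:avg} differ by finitely many such sinusoids multiplied by fixed polynomials. The same is true of their variational equations.

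One integration by parts and Gronwall's inequality give two estimates on time intervals of any fixed length, uniformly in the position of the interval. First, a solution of \eqref{eq:full} lying in $R_{L_0}$ on the interval stays within $O(1/\omega_1)$ of any solution of \eqref{eq:avg} that agrees with it at one time. Second, the forward flow maps of the two systems differ by $O(1/\omega_1)$ in $C^1(R_{L_0})$.

For (i), compare a solution of \eqref{eq:full} at a large time $s$ with the solution of \eqref{eq:avg} that agrees with it at time $s-S_1$. By \eqref{eq:trap}, $v(s)\le-\min\rho+O(1/\omega_1)<0$.

For (ii), consider solutions of \eqref{eq:full} lying in $R_{L_0}\cap\{v<0\}$ on $I_n$, and define their canard indices by the same inequality as before. For large $\omega_1$, the solution of \eqref{eq:avg} that agrees with such a solution at $e_n$ is silent on $I_n$. By the gap in Lemma~\ref{lem:structure}(i), the two have the same canard indices in $[n,n+N]$. In particular, one of $n+1,\dots,n+N$ is a canard index.

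Now take two such solutions of \eqref{eq:full} with common consecutive canard indices $n<n'$ and $|\xi(e_n)|\le K|\zeta(e_n)|$. Since $R_{L_0}$ is convex, the $C^1$ estimate shows that their difference at $e_{n'}$ equals that of the two averaged solutions, up to $O(|\zeta(e_n)|/\omega_1)$. The conclusion of Lemma~\ref{lem:expansion} therefore holds for them with $K$ and $c/2$ in place of $\frac34K$ and $c$. These are the only facts used in Section~\ref{sec:cover}, which now gives the bound $1+2\eps\log N/c$.
\end{proof}

\section{Explicit criteria and examples}\label{sec:examples}

To test \eqref{eq:focus}, note that $r'=-G(r)$ at time $\tau$. Writing $G_r=dG/dr$, we get at that time
\begin{equation}\label{eq:Dtau}
8\rho D'=8r\,(r''-GG_r),\qquad|r''|=\kappa\sqrt{A^2B^2\kappa^2-G^2}.
\end{equation}
In particular, \eqref{eq:focus} holds for all large $\kappa$.

\subsection{Large values of \texorpdfstring{$\kappa$}{kappa}}

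Let $\hat v(c)$ be the smallest root of $(r_0-ABc)v-v^3/3=w_m(1)$, and set
\[
Q=\beta-\gamma w_m(1)+\frac1{2\pi}\int_0^{2\pi}\hat v(\cos\theta)\,d\theta .
\]

\begin{proposition}[Amplitude threshold]\label{prop:large}
If $Q>0$, then $\Delta>0$ for all large $\kappa$. If $Q<0$, then {\rm(N)} holds for all large $\kappa$.
\end{proposition}

\begin{proof}
In the variable $w$, equation \eqref{eq:red} reads $w'=\Psi(\kappa s,w)$, where $\Psi=X_--\rho-\gamma w+\beta$. The function $\Psi$ is continuous, independent of $\kappa$, and strictly decreasing in $w$. By Lemma~\ref{lem:red}(ii), $w_*$ is bounded uniformly in $\kappa$, so its oscillation is $O(1/\kappa)$. Since $w_*'$ has mean zero, $w_*$ converges uniformly, as $\kappa\to\infty$, to the unique zero $\bar w$ of $w\mapsto\frac1{2\pi}\int_0^{2\pi}\Psi(\theta,w)\,d\theta$. This decreasing function equals $Q$ at $w_m(1)$. Hence $\Delta\to\bar w-w_m(1)$, which has the sign of $Q$. Lemma~\ref{lem:red}(v) completes the proof.
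\end{proof}

\begin{remark}\label{rem:strict}
Both statements reach parameters not covered by the conditions of \cite{PCS}. Over one period, $w$ changes by $O(1/\kappa)$. Since $w_e(1)>w_m(1)$, Assumption {\rm(E)} fails for all large $\kappa$. For the same reason, if $w_e(-1)<w_m(1)$, then {\rm(Q1)} and {\rm(Q2)} both fail for large $\kappa$.

On the other hand, $Q>0$ when $w_e(-1)=w_m(1)$, because then $\Psi(\theta,w_m(1))>0$ for $\cos\theta>-1$. So $Q>0$ also for nearby parameters with $w_e(-1)<w_m(1)$. Such parameters exist. For $\beta=0.8$ and $\gamma=0.5$, all pairs $A=B\in(0,1/\sqrt2)$ lie in $\mathcal E_0$. The value $w_e(-1)\in(-\frac23,0)$ does not depend on $A$, while $w_m(1)$ increases from $-\frac23$ to $0$.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:main}, ``almost every'' cannot be replaced by ``every''. As in \cite[Lemma 4]{PCS}, Brouwer's theorem gives a $T$-periodic solution in $R$. By \eqref{eq:lyap}, it visits $\{v<-\min\rho\}$. Suppose that it also visits $\{v\ge0\}$. Then at some time $v=0$ and $v'\le0$, so $w\ge0$. At another time $v=-\min\rho$ and $v'\ge0$, so $w\le w_m(1)<0$. For large $\kappa$ this is impossible, whatever the value of $\eps$, because $w$ oscillates by $O(1/\kappa)$.
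\end{remark}

\subsection{A closed-form test}

The next test uses a sinusoidal barrier, in the spirit of classical estimates for the damped pendulum with constant torque \cite{Tricomi}.

\begin{proposition}[A test for $\Delta<0$]\label{prop:test}
Suppose that $6\gamma\min\rho\ge1$ and that $D(s)<d+q\sin(\kappa s)$ for all $s$, where $d,q>0$ and $q^2\ge d^2+4\kappa^2d^4$. Then $\Delta<0$.
\end{proposition}

\begin{proof}
For $y\ge0$ and $z=-X_-(s,y)$, we have $y=\rho z^2+z^3/3\le(z+z^2/6)^2$ and $z^2/6\le\gamma y$. Hence $F(s,y)\le D(s)-\sqrt y$.

Let $\hat q=\sqrt{q^2-d^2}\ge2\kappa d^2$. For a suitable shifted phase $\varphi=\kappa s-\varphi_0$,
\[
d+q\sin(\kappa s)=d(1-\cos\varphi)+\hat q\sin\varphi .
\]
The function $\bar y=\hat q(1-\cos\varphi)/\kappa$ satisfies $\sqrt{\bar y}\ge d(1-\cos\varphi)$. Therefore $F(s,\bar y)<\hat q\sin\varphi=\bar y'$, and Lemma~\ref{lem:red}(iii) gives $\Delta<\min\bar y=0$.
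\end{proof}

\begin{corollary}[The reference parameters of \cite{PCS}]
For $\beta=0.8$, $\gamma=0.5$, and $A=B=0.3$, Assumption {\rm(N)} holds for every $\kappa\in[2,25]$.
\end{corollary}

\begin{proof}
With $\theta=\kappa s$, we have $r=0.91-0.09\cos\theta$ and
\[
D=0.8-\rho+\rho^3/3+0.09\,\kappa\rho\sin\theta .
\]
For $\rho^2\in[0.82,1]$ we have $0.8-\rho+\rho^3/3<0.142$. Also,
\[
\bigl|(\rho-\sqrt{0.91})\sin\theta\bigr|\le\frac{0.045}{\sqrt{0.82}+\sqrt{0.91}}<0.0243 .
\]
We may thus take $d=0.142+0.0022\kappa$ and $q=0.09\sqrt{0.91}\,\kappa$. The function $(d/\kappa)^2+4d^4$ is convex in $\kappa$. It is below $0.0072$ at $\kappa=2$ and below $0.0061$ at $\kappa=25$, whereas $(q/\kappa)^2=0.007371$. Proposition~\ref{prop:test} gives $\Delta<0$.

Here $G_r=\frac13-0.4r^{-3/2}<0$. Since $D'(\tau)<0$, formula \eqref{eq:Dtau} forces $r''(\tau)<0$, that is, $r(\tau)>0.91$. At time $\tau$ we then have $G<0.142$, $|G_r|<0.128$, and $|r''|\ge2\sqrt{0.0324-0.142^2}>0.22$. So $8\rho|D'|>7.28\,(0.22-0.0182)>1$, and Lemma~\ref{lem:red}(v) applies.
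\end{proof}

\section{Discussion and perspectives}\label{sec:discussion}

For small $\eps$, the sign of $\Delta$ determines whether the neuron can stay on its resting branch. When it cannot, and there is no capture, a solution avoids spiking only by returning to the canard of the folded saddle again and again. Each return costs a factor $e^{-c/\eps}$ in the precision of the initial condition, and there are boundedly many choices for the next return. This accounts for the dimension bound $1+C\eps$.

Apart from the boundary $\Delta=0$, one case is unresolved: $\Delta<0$ with $y_0(\tau)=0$. It can occur only where the explicit inequality \eqref{eq:focus} fails. There we prove only Theorem~\ref{thm:rest}(ii), and the conjecture of \cite{PCS} remains open. Silent solutions may then follow canards of the folded node \cite{W05}, and an extension of our argument would seem to require their transversality.

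We also give no numerical value for $\eps_0$ and no lower bound on the firing rate. The latter would require following solutions through their spikes, which our method avoids.

\appendix
\section{Proof of Lemma~\ref{lem:red}}\label{app}

\emph{Item (i).} The function $X_-$ is nonincreasing in $y$. Hence $(y_1-y_2)'\le-\gamma(y_1-y_2)+\delta$ almost everywhere on $\{y_1>y_2\}$, and the estimate follows.

\emph{Item (ii).} The function $F$ is continuous and grows at most linearly, so forward solutions exist globally. By (i), they are unique and the period map is a contraction of $\R$. This gives $y_*$. Where $y_*\le0$, we have $w_*'=g(s,-\rho)-\gamma y_*>0$. At an extremum of $w_*$ we therefore have $y_*>0$, and $(X_--\rho,w_*)$ is an equilibrium of the frozen system. The bounds on $w_*$ follow.

\emph{Item (iii).} At a nonnegative maximum of $y_*-\bar y$ we would have
\[
0=y_*'-\bar y'<F(s,y_*)-F(s,\bar y)\le0,
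\]
which is impossible. The periodic solution for a larger value of $\beta$ is an admissible $\bar y$.

\emph{Item (iv).} At a minimum point of $y_*$ we have $D=\gamma\Delta<0$. Since $G>0$, the function $D$ is positive wherever $r'\ge0$. On the half-period where $r'<0$, we can use $r$ as a coordinate, and
\[
D/\rho=G(r)-\kappa\sqrt{A^2B^2-(r-r_0)^2}.
\]
This function of $r$ is strictly convex, positive at both endpoints, and negative somewhere. It thus has exactly two zeros, both simple.

On $[\sigma_0,\tau]$, comparison with the zero function gives $y_0\ge0$. At an interior zero we would have $0=y_0'=D>0$, so $y_0>0$ on $(\sigma_0,\tau)$. On $[\tau,\sigma_1]$ we have $(e^{\gamma s}y_0)'=e^{\gamma s}D\le0$ wherever $y_0<0$, so a negative value persists up to $\sigma_1$. Suppose that $y_0(\sigma_1)\ge0$. Then $y_0\ge0$ on $[\sigma_0,\sigma_1]$, and (i) gives $y_0(s+T)\ge y_0(s)$ for $s\ge\sigma_0$. So $y_0\ge0$ for all later times. As $y_0-y_*\to0$, this contradicts $\Delta<0$.

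\emph{Item (v).} Suppose that $y_0(\tau)=0$. Put $k=|D'(\tau)|$, $\nu=1/(2\sqrt{\rho(\tau)})$, and $u(t)=\sqrt{y_0(\tau-t)}$. As $t\downarrow0$, equation \eqref{eq:red} gives
\[
\frac{du}{dt}=\nu+o(1)-\frac{(k+o(1))\,t}{2u}.
\]
In particular, $z=u/t$ is positive and bounded above near $t=0$. By the inequality of arithmetic and geometric means,
\[
t\,\frac{dz}{dt}=\nu+o(1)-z-\frac{k+o(1)}{2z}\le\nu-\sqrt{2k}+o(1).
\]
Condition \eqref{eq:focus} says that $\nu<\sqrt{2k}$. Hence $z\to+\infty$ as $t\downarrow0$, a contradiction. \qed

\end{document}
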